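# A short proof of Higman's embedding theorem in Burnside varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii proved that, for every sufficiently large odd $n$, a finitely generated group of exponent $n$ is recursively presented exactly when it embeds in a group finitely presented in the Burnside variety $\mathcal B_n$. We give a short proof without S-machines or van Kampen diagrams. The relations of the given group are derived from finitely many identities with coefficients. Each identity is then replaced by finitely many relations, using one HNN extension in $\mathcal B_n$. Burnside theory enters only through general results that predate Olshanskii's theorem.

**Key words:** Higman embedding, Burnside variety, HNN extension, small cancellation, Thue system.

**AMS Mathematical Subject Classification:** 20F05, 20F50, 20E06, 20E10, 20F10.

## 1. Introduction

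By Higman's theorem [H], the finitely generated subgroups of finitely presented groups are exactly the finitely generated recursively presented groups. Ivanov [KN, Problem 12.32] and Kharlampovich [Kh] asked whether the same holds, for large $n$, inside the *Burnside variety* $\mathcal B_n$ defined by the law $x^n=1$. Olshanskii answered this for odd $n$.

For a group $\Gamma$, let $\Gamma^n$ be the subgroup generated by all $n$-th powers. A group is *finitely presented in* $\mathcal B_n$ if it is isomorphic to $\Gamma/\Gamma^n$ for some finitely presented $\Gamma$.

**Theorem 1.1** (Olshanskii [O19]). *For some constant $C$, all odd $n\ge C$ and all finitely generated $G\in\mathcal B_n$, the following are equivalent.*

1. *$G$ has a presentation with finitely many generators and a recursively enumerable set of relations.*
2. *$G$ embeds in a group $H$ finitely presented in $\mathcal B_n$.*

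We give a new proof of this theorem. It also yields the congruence extension property obtained in [O19].

**Proposition 1.2.** *The group $H$ can be chosen so that every normal subgroup of $G$ is the intersection of $G$ with a normal subgroup of $H$.*

The corollaries in [O19] on 2-generated groups, universal groups and the word problem are deduced there from Theorem 1.1, and we do not repeat them. We do not reprove the supplementary statement that the embedding is a Frattini embedding.

The proof in [O19] is the only earlier one we know. It turns a Turing machine into a generalized S-machine whose computations withstand the Burnside relations, and then analyzes diagrams over the resulting groups. Our proof separates the computation from the Burnside relations. It has three steps.

- Small cancellation turns an arbitrary function on a group from $\mathcal B_n$ into a word with coefficients in a larger group from $\mathcal B_n$ (Subsection 5.1).
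- A suitable function satisfies finitely many functional equations that imply all relations of $G$. By the first step, these equations become identities with coefficients (Subsection 5.2).
- Each such identity follows from finitely many relations that can be satisfied in a still larger group from $\mathcal B_n$ (Sections 3 and 4).

The third step is the main one. The instances of an identity form the orbit of one relator under finitely many automorphisms $\sigma$ of a universal group $X$. In exponent $n$ one cannot, in general, realize $\sigma$ by conjugation. We conjugate $(x,1)$ to $(1,x)$ and to $(x,\sigma x)$ instead. This makes the set of relations invariant under $\sigma$, while hyperbolic elements of the HNN extension induce only inner automorphisms of $X$.

The closest earlier work is Ivanov's embedding of free Burnside groups [I05], which simplified a construction of Olshanskii and Sapir [OS]. Ivanov uses substitutions $q\mapsto qb$. He transfers relations to another group through a doubled diagonal in a free product in $\mathcal B_n$, and controls the HNN extension by malnormality of maximal cyclic subgroups. Our pair $(\delta_0,\mu)$ in Section 3 is a version of that device. In [I05] the substitutions are realized by conjugation, and the identity obtained is the Burnside law itself.

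Conjugating a direct factor to a diagonal goes back to Higman's rope trick [H] and to the mitoses of [BDH]. Coding stacks by maps $u\mapsto e\,\psi(u)$ comes from [O19, Section 4]. Prescribing the values of small cancellation words is a standard device [LS, Chapter V], and we also use the construction of Rips [Ri]. What we add is the treatment of arbitrary automorphisms in Section 3, the universal group of Section 4, and the reduction to identities in Section 5.

## 2. Periodic quotients

This section lists everything we import from Burnside theory. None of it concerns computation or finite presentability in $\mathcal B_n$. Lemmas 2.1–2.3 hold for all odd $n$ above an absolute constant.

We write $B(m,n)$ for the free group of rank $m$ in $\mathcal B_n$, and $*_n$ for the free product in $\mathcal B_n$. Finite presentability in $\mathcal B_n$ is preserved by $*_n$ and by $\times$.

**Lemma 2.1.** (a) ([Sh]; see also [I03].) *The group $B(2,n)$ contains a copy of $B(m,n)$ for every $m$.*

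(b) ([O91, Lemma 34.10 and §36].) *Each factor $P_i$ of $P=P_1*_n\dots*_nP_k$, where all $P_i\in\mathcal B_n$, is malnormal: $P_i\cap gP_ig^{-1}=1$ for $g\in P\setminus P_i$.*

The retractions onto the factors also show that nontrivial elements of different factors are not conjugate in $P$.

Let $\mathcal G$ be an HNN extension of $Q\in\mathcal B_n$ with finitely many stable letters. For $\gamma\in\mathcal G$, let $\mathcal F(\gamma)$ be the largest subgroup of $Q$ normalized by $\gamma$.

**Lemma 2.2** (Ivanov [I02]; see also [OS, Corollary 3.40]). *Suppose that every $\gamma\in\mathcal G$ not conjugate into $Q$ has the following properties.*

(H1) *If $\gamma^{-k}q\gamma^k\in Q$ for $k=0,\dots,4$, then $q\in\mathcal F(\gamma)$.*

(H2) *In the holomorph of $\mathcal F(\gamma)$, the subgroup generated by $\mathcal F(\gamma)$ and the automorphism induced by $\gamma$ belongs to $\mathcal B_n$.*

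*Then the natural map $Q\to\mathcal G/\mathcal G^n$ is injective.*

Ivanov needs only the weaker form of (H1) with $[2^{-16}n]$ in place of $4$.

In an ordinary free product, $|w|$ denotes syllable length. A product $uv$ is *weakly reduced* if the last syllable of $u$ is not inverse to the first syllable of $v$. For a symmetrized set $\mathcal R$ in the sense of [LS, V.9], a *piece* is an element $u$ such that two distinct members of $\mathcal R$ have weakly reduced forms $uv$ and $uv'$.

**Lemma 2.3** (Coulon and Gruber [CG, §2.2], with $p=2$). *Let $\Delta$ be the quotient of an ordinary free product of finitely many groups from $\mathcal B_n$ by the normal closure of a symmetrized set $\mathcal R$, possibly infinite. Suppose that each $r\in\mathcal R$ satisfies:*

1. *$|r|>6$, and $|u|<|r|/6$ whenever $r=uv$ is weakly reduced and $u$ is a piece;*
2. *$r$ is not a proper power;*
3. *if $r=w^lv$ is weakly reduced, with $w$ cyclically reduced and $|w|>1$, then $l\le2$.*

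*Then every free factor embeds in $\Delta/\Delta^n$.*

**Lemma 2.4** (Coulon [Co], the Induction Lemma of §2.5 and its iteration in §3). *Let $\Gamma$ be a non-elementary torsion-free hyperbolic group. Let $Y\ne1$ be a finitely generated normal subgroup with $\Gamma/Y$ torsion-free. For every sufficiently large odd $n$, there are epimorphisms of hyperbolic groups $\Gamma=\Gamma_0\to\Gamma_1\to\cdots$ such that every virtually cyclic subgroup of every $\Gamma_k$ is cyclic, and the direct limit of the images of $Y$ is $Y/Y^n$.*

Here the bound on $n$ depends on $(\Gamma,Y)$. We shall use the lemma for just one pair, independent of $G$ and $n$.

A group is *CSA* if, for all its elements $a\ne1$, $b$, $c$, $h$,

(C1) $[a,b]=[a,c]=1$ implies $[b,c]=1$;

(C2) $[a,h^{-1}ah]=1$ implies $[a,h]=1$.

**Corollary 2.5.** *The group $Y/Y^n$ in Lemma 2.4 is CSA.*

*Proof.* We claim that the normalizer of a nontrivial cyclic subgroup $T\le\Gamma_k$ is cyclic. If $T$ is infinite, the normalizer is virtually cyclic by hyperbolicity, hence cyclic. Suppose $T$ is finite. If its normalizer were infinite, its centralizer would be an infinite subgroup of a hyperbolic group, and so would contain an element $g$ of infinite order. Then $T\times\langle g\rangle$ would be virtually cyclic but not cyclic. Thus the normalizer is finite, hence cyclic.

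In particular, the centralizer $Z$ of any $a\ne1$ in $\Gamma_k$ is cyclic, which gives (C1). If $a$ commutes with $h^{-1}ah$, then $Z=h^{-1}Zh$ by (C1). So $a$ and $h$ lie in the cyclic normalizer of $Z$, which gives (C2). Both conditions pass to subgroups. They also pass to direct limits, since their premises already hold at a finite stage. $\square$

## 3. Diagonal HNN extensions

Let $X\in\mathcal B_n$ be a CSA group with automorphisms $\sigma_0=\mathrm{id},\sigma_1,\dots,\sigma_m$. Let $\pi\colon X\to M$ be a homomorphism to an arbitrary group $M\in\mathcal B_n$. Take copies $X_j=\{x^{(j)}:x\in X\}$ of $X$ and put
$$Q=X\times(X_0*_n\dots*_nX_m*_nM).$$
Consider the following embeddings of $X$ in $Q$, where $0\le j\le m$:
$$\lambda(x)=(x,1),\quad \rho_j(x)=(1,x^{(j)}),\quad \delta_j(x)=(x,(\sigma_jx)^{(j)}),\quad \mu(x)=(x,\pi x).$$
Let $\mathcal G$ be the HNN extension of $Q$ that has a stable letter $t$, with $t^{-1}\alpha(x)t=\beta(x)$ for $x\in X$, for each pair $(\alpha,\beta)$ in the list
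$$(\lambda,\rho_j)\ \ (0\le j\le m),\qquad(\lambda,\delta_j)\ \ (1\le j\le m),\qquad(\delta_0,\mu).\tag{1}$$
We shall check the hypotheses of Lemma 2.2 on the Bass–Serre tree of $\mathcal G$.

The vertices of this tree are the cosets $gQ$. Each pair $(\alpha,\beta)$, with stable letter $t$, contributes an edge $e$ from $gQ$ to $gtQ$ for each coset $g\alpha(X)$. We give $e$ the *label* $\alpha$ at $gQ$ and the label $\beta$ at $gtQ$. The isomorphism
$$\chi(x)=g\alpha(x)g^{-1}=(gt)\beta(x)(gt)^{-1}$$
from $X$ to the stabilizer $\mathcal G_e$ is called a *chart* of $e$. Different representatives $g$ give charts that differ by an inner automorphism of $X$. Conjugation by $\gamma\in\mathcal G$ takes charts of $e$ to charts of $\gamma e$.

**Lemma 3.1.** *Let $e\ne e'$ be edges with a common vertex $o$ and with $\mathcal G_e\cap\mathcal G_{e'}\ne1$. For every chart $\chi$ of $e$, there is a chart $\chi'$ of $e'$ such that*
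$$\mathcal G_e\cap\mathcal G_{e'}=\chi(K),\qquad\text{where }K=\{x:\chi(x)=\chi'(x)\}.$$
*If one of the two labels at $o$ is some $\delta_j$, then $K$ is abelian. Otherwise, either $K$ is normal in $X$ or both labels are $\mu$.*

*Proof.* Let $\alpha,\beta$ be the labels of $e,e'$ at $o$. After a translation, $o=Q$ and $\chi=\alpha$. The charts of $e'$ are the maps $x\mapsto g\beta(x)g^{-1}$, where $g=(g_1,g_2)$ runs over a left coset of $\beta(X)$ in $Q$.

Suppose one of the labels is $\rho_j$, and consider a nontrivial element of $\mathcal G_e\cap\mathcal G_{e'}$. Its first coordinate is trivial, so the other label is some $\rho_i$. Its second coordinate shows, by Lemma 2.1(b) and the remark following it, that $i=j$ and $g_2\in X_j$. We can therefore choose $g$ with $g_2=1$. Then $\chi'=\chi$ and $K=X$.

In all other cases, $\alpha(x)=(x,\alpha'x)$ and $\beta(x)=(x,\beta'x)$ for homomorphisms $\alpha',\beta'$. Choose $g$ with $g_1=1$. Then $\chi(x)=\chi'(y)$ forces $x=y$, so the intersection is $\chi(K)$, and
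$$K=\{x:\alpha'x=g_2(\beta'x)g_2^{-1}\}\ne1.$$

Suppose one of the labels is $\delta_j$. Since $\sigma_j$ is injective, the same facts about free factors give $\alpha=\beta=\delta_j$ and $g_2\in X_j$. The label $\delta_j$ occurs only once in (1), and $e\ne e'$, so $g_2\ne1$. Thus $K$ embeds in the centralizer of $g_2$ in $X_j$, which is abelian by (C1).

Finally, the labels $\lambda,\lambda$ give $K=X$, and the labels $\lambda,\mu$ give $K=\ker\pi$. $\square$

We have no control over the case $\mu,\mu$, since it involves centralizers in $M$. Pairing $\mu$ with $\delta_0$ makes this case harmless.

**Lemma 3.2.** *Let $e_1\dots e_l$ be a geodesic with $l\ge3$ and with pointwise stabilizer $S\ne1$. There are charts $\chi_i$ of $e_i$ and a subgroup $K\le X$ such that all $\chi_i$ agree on $K$ and map it onto $S$. Moreover, $K$ is abelian or normal in $X$.*

*Proof.* Choose $\chi_1$ arbitrarily, and then choose $\chi_2,\dots,\chi_l$ successively by Lemma 3.1. Let $K_i$ be the subgroup on which $\chi_i$ and $\chi_{i+1}$ agree. Then $K=\bigcap K_i$ satisfies the first assertion.

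If every $K_i$ is normal, or some $K_i$ is abelian, we are done. Otherwise two consecutive edges have the label $\mu$ at their common vertex. Both have the label $\delta_0$ at their other ends. Since $l\ge3$, one of these ends is an interior vertex of the geodesic. The subgroup $K_i$ belonging to that vertex is abelian, a contradiction. $\square$

**Lemma 3.3.** *The natural map $Q\to\mathcal G/\mathcal G^n$ is injective.*

*Proof.* Let $\gamma$ be an element not conjugate into $Q$, so that $\gamma$ translates along an axis in the tree. The geodesic from $Q$ to $\gamma^3Q$ has at least three edges, and it contains both $e$ and $\gamma e$ for some edge $e$ of the axis. Its pointwise stabilizer $S=Q\cap\gamma^3Q\gamma^{-3}$ contains $\mathcal F(\gamma)$.

If only $q=1$ satisfies the premise of (H1), then $\mathcal F(\gamma)=1$ and there is nothing to check. Let $q\ne1$ satisfy it. Then both $q$ and $\gamma^{-1}q\gamma$ lie in $S$. Take $K$ from Lemma 3.2, and let $\chi,\chi'$ be the charts it gives for $e,\gamma e$.

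The map $x\mapsto\gamma^{-1}\chi'(x)\gamma$ is a chart of $e$, so it equals $x\mapsto\chi(h^{-1}xh)$ for some $h\in X$. Since $\chi=\chi'$ on $K$,
$$\gamma^{-1}\chi(x)\gamma=\chi(h^{-1}xh)\qquad(x\in K).\tag{2}$$

We claim that $h$ normalizes $K$. This is clear if $K$ is normal, so let $K$ be abelian. Write $q=\chi(a)$. By (2), both $a$ and $h^{-1}ah$ lie in $K$. Hence $h$ commutes with $a$ by (C2), and with all of $K$ by (C1).

By (2) again, $\gamma$ normalizes $S$. Therefore $\mathcal F(\gamma)=S$ contains $q$, which proves (H1). The group in (H2) is a quotient of $K\rtimes\langle h\rangle$. The map $(x,h^i)\mapsto(xh^i,h^i)$ embeds this semidirect product in $X\times\langle h\rangle\in\mathcal B_n$. So (H2) holds, and Lemma 2.2 applies. $\square$

## 4. Identities with coefficients

Put $N=50$, and let $F$ be the free group with basis $b_1,\dots,b_8$. An *identity over* a group $E$ is a family of formal equalities
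$$c_1\alpha_1(u)\cdots c_N\alpha_N(u)=c_{N+1}\alpha_{N+1}(u)\cdots c_{2N}\alpha_{2N}(u)\qquad(u\in F),\tag{3}$$
where $c_i\in E$ and the $\alpha_i\colon F\to E$ are homomorphisms. A homomorphism defined on $E$ *satisfies* the identity if the two sides have equal images for every $u$.

### 4.1. A universal CSA group

Let $\Phi$ be the ordinary free product of the free group on $q_1,\dots,q_{2N}$ and $2N$ copies of $F$. Write $u_i$ for the $i$-th copy of $u\in F$, and put
$$r(u)=q_1u_1\cdots q_Nu_N\,(q_{N+1}u_{N+1}\cdots q_{2N}u_{2N})^{-1}.$$
For $1\le j\le8$, let $\theta_j$ be the automorphism of $\Phi$ that fixes the copies of $F$ and sends each $q_i$ to $q_i(b_j)_i$. Then
$$\theta_j(r(u))=r(b_ju).\tag{4}$$

**Lemma 4.1.** *For every sufficiently large odd $n$, there exist a free group $\Psi$ of finite rank, a CSA group $X\in\mathcal B_n$, and epimorphisms $\kappa\colon\Psi\to\Phi$ and $\xi\colon\Psi\to X$ with the following properties.*

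(a) *Some $\hat r\in\ker\xi$ satisfies $\kappa(\hat r)=r(1)$.*

(b) *For $1\le j\le8$, there are an endomorphism $\hat\theta_j$ of $\Psi$ and an automorphism $\sigma_j$ of $X$ such that $\kappa\hat\theta_j=\theta_j\kappa$ and $\xi\hat\theta_j=\sigma_j\xi$.*

(c) *If $M\in\mathcal B_n$ and a homomorphism $\omega\colon\Phi\to M$ kills all $r(u)$, then $\omega\kappa$ factors through $\xi$.*

*Proof.* Let $\Lambda$ be the quotient of $\Phi$ by the normal closure of all $r(u)$. By (4), $F$ acts on $\Phi$ and on $\Lambda$, with $b_j$ acting as $\theta_j$. The elements $r(u)$ are all conjugate in the finitely presented group $\Phi\rtimes F$. Hence $\Lambda\rtimes F$ is finitely presented.

By the Rips construction [Ri], every finitely presented group is the quotient of a torsion-free hyperbolic group $\Gamma$ by a finitely generated normal subgroup $J$. Apply this to $\Lambda\rtimes F$, and let $Y\le\Gamma$ be the preimage of $\Lambda$. Then $Y$ is nontrivial, normal and finitely generated, and $\Gamma/Y\cong F$. By Corollary 2.5, the group $X=Y/Y^n$ is CSA for all large odd $n$.

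Let $\Psi=\Phi*\Phi'$, where $\Phi'$ is a free group of finite rank mapping onto $J$. Lifting the basis of $\Phi$ to $Y$ extends this map to an epimorphism $\xi_0\colon\Psi\to Y$. Let $\xi$ be its composite with $Y\to X$, and let $\kappa$ be the retraction killing $\Phi'$. The two resulting maps $\Psi\to\Lambda$ coincide. This gives (c), because $\omega$ factors through $\Lambda$ and $M$ has exponent $n$.

If $y\in Y$ and $w\in\Phi$ have the same image in $\Lambda$, then some $\hat w\in w\Phi'$ satisfies $\xi_0(\hat w)=y$ and $\kappa(\hat w)=w$. The pair $(y,w)=(1,r(1))$ gives (a).

For (b), lift $b_j$ to $\gamma_j\in\Gamma$, and let $\sigma_j$ be induced by $y\mapsto\gamma_jy\gamma_j^{-1}$. For each basis element $z$ of $\Psi$, define $\hat\theta_j(z)$ to be an element $\hat w$ for the pair $(\gamma_j\xi_0(z)\gamma_j^{-1},\ \theta_j\kappa(z))$. $\square$

We now fix $C$ so that Lemmas 2.1–2.3 and 4.1 hold for all odd $n\ge C$. This constant is absolute. From here on, $n$ is odd and $n\ge C$.

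### 4.2. Replacing identities by finitely many relations

**Lemma 4.2.** *Let $E$ be finitely presented in $\mathcal B_n$, and let $\mathcal I$ be a finite set of identities over $E$. There are a group $H$ finitely presented in $\mathcal B_n$ and a homomorphism $\iota\colon E\to H$ such that:*

(a) *$\iota$ satisfies $\mathcal I$;*

(b) *if $M\in\mathcal B_n$ and $\eta\colon E\to M$ satisfies $\mathcal I$, then there are a group $M'\in\mathcal B_n$ containing $M$ and a homomorphism $\eta'\colon H\to M'$ with $\eta'\iota=\eta$.*

*Proof.* It suffices to treat a single identity (3). Indeed, the images of the remaining identities are identities over $H$, and $\eta'$ satisfies them whenever $\eta$ satisfies the originals. So we can proceed by induction.

Define $\omega\colon\Phi\to E$ by $q_i\mapsto c_i$ and $u_i\mapsto\alpha_i(u)$. A homomorphism satisfies (3) exactly when it kills all $\omega(r(u))$. Let $V=\Psi/\Psi^n$, take copies $V_0,\dots,V_8$ of $V$, and put
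$$\tilde Q=V\times(V_0*_n\dots*_nV_8*_nE).$$
With $\hat\theta_0=\mathrm{id}$, define homomorphisms $\Psi\to\tilde Q$ by
$$\tilde\lambda(w)=(w,1),\quad\tilde\rho_j(w)=(1,w^{(j)}),\quad\tilde\delta_j(w)=(w,(\hat\theta_jw)^{(j)}),\quad\tilde\mu(w)=(w,\omega\kappa(w)).$$

We obtain $H$ from $\tilde Q$, within $\mathcal B_n$, as follows. For each pair $(\alpha,\beta)$ in (1), with $m=8$, add a generator $t$ and the relations $t^{-1}\tilde\alpha(w)t=\tilde\beta(w)$ for $w$ in a basis of $\Psi$. These relations then hold for all $w\in\Psi$. Add also the relation $\tilde\lambda(\hat r)=1$. The group $H$ is finitely presented in $\mathcal B_n$. Let $\iota$ be the natural map from $E$.

(a) Suppose that $\tilde\lambda(w)=1$ in $H$. For $j\ge1$, conjugation gives $\tilde\delta_j(w)=1$. Hence $\tilde\rho_j(\hat\theta_jw)=1$, and conjugating back gives $\tilde\lambda(\hat\theta_jw)=1$.

Also $\tilde\rho_0(w)=1$, so $\tilde\delta_0(w)=\tilde\lambda(w)\tilde\rho_0(w)=1$. Therefore $\tilde\mu(w)=1$, and hence $\iota\omega\kappa(w)=1$.

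Starting from $w=\hat r$ and using (4) and Lemma 4.1(a),(b), we obtain $\iota\omega(r(u))=1$ for every positive word $u$. Now $\omega(r(u))$ depends only on the image of $u$ in $F/F^n$, and every element of $F/F^n$ is represented by a positive word. Thus $\iota$ satisfies (3).

(b) By Lemma 4.1(c), $\eta\omega\kappa=\pi\xi$ for some $\pi\colon X\to M$. Form the groups $Q$ and $\mathcal G$ of Section 3 from $X$, $\sigma_1,\dots,\sigma_8$ and $\pi$. By Lemma 3.3, the group $M'=\mathcal G/\mathcal G^n$ contains $M$.

The maps $\xi$ and $\eta$ induce a homomorphism $\tilde Q\to Q$. It carries each $\tilde\alpha(w)$ to $\alpha(\xi w)$, and so kills $\tilde\lambda(\hat r)$. Sending the new generators to the stable letters extends it to the required $\eta'\colon H\to M'$. $\square$

## 5. Construction of the embedding

### 5.1. Functions as words

**Lemma 5.1.** *Let $D\le M_0\in\mathcal B_n$, and let $f\colon D\to M_0$ be any function. Some group $M\in\mathcal B_n$ contains $M_0$ and elements $k_1,\dots,k_N$ such that*
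$$k_1d\,k_2d\cdots k_Nd=f(d)\qquad\text{for all }d\in D.$$

*Proof.* Take the ordinary free product of $M_0$ and cyclic groups $\langle k_i\rangle$ of order $n$. Let $\mathcal R$ be the symmetrization of the set of elements $r_d=k_1d\cdots k_Nd\,f(d)^{-1}$. We check the conditions of Lemma 2.3.

Each $k_i$ occurs exactly once in the cyclic word $r_d$. Hence every $r\in\mathcal R$ has length at least $N$, is not a proper power, and has at most two syllables in each $\langle k_i\rangle$. Every $w$ with $|w|>1$ has a syllable in some $\langle k_i\rangle$, so condition 3 holds too.

Suppose that $r,r'\in\mathcal R$ have the same first seven syllables. Syllables $2,\dots,7$ are whole syllables of the underlying cyclic words, and at least three of them have the form $k_i^{\pm1}$. These determine the orientation and the position in the cyclic word. Of the two gaps between three successive letters $k_i^{\pm1}$, at least one is not the gap between $k_N^{\pm1}$ and $k_1^{\pm1}$. That gap determines $d$, an empty gap meaning $d=1$. Since the first syllables also agree, $r=r'$. Thus every piece has length at most $7<N/6$. $\square$

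### 5.2. Encoding a Thue system

Let $G\in\mathcal B_n$ be recursively presented on a finite nonempty set $A$. Let $\mathcal L$ be the set of nonempty positive words over $A$ that represent $1$ in $G$. It is recursively enumerable. It defines $G$ in $\mathcal B_n$, since $a^{-1}=a^{n-1}$.

We use Post's description of a Turing machine by a Thue system ([P]; see [Ro, Chapter 12]). It provides a finite alphabet $\Sigma\supset A$, finitely many pairs of words $(\ell,\ell')$ generating a congruence $\sim$ on the free monoid $\Sigma^*$, and words $p,p',z\in\Sigma^*$ such that, for nonempty $w\in A^*$,
$$w\in\mathcal L\iff pwp'\sim z.\tag{5}$$
The word $p$ ends with the start state of the machine, which is not in $A$.

Let $B=B(2,n)$. By Lemma 2.1(a), $B$ has a subgroup that is free in $\mathcal B_n$ on elements $e_s$ $(s\in\Sigma)$ and two further elements. Let $\psi$ be the injective endomorphism of $B$ that sends its basis to these two elements. Put
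$$\phi_s(u)=e_s\psi(u),\qquad\phi_{s_1\dots s_l}=\phi_{s_1}\circ\dots\circ\phi_{s_l}.$$
The maps $\phi_s$ are injective. Their images are pairwise disjoint cosets that do not contain $1$.

Define $L,R\colon\Sigma^*\to B$ by sending the empty word to $1$ and setting
$$L(ws)=\phi_s(L(w)),\qquad R(sw)=\phi_s(R(w)).$$
The properties of the maps $\phi_s$ give the following.

$(*)$ *The maps $L$ and $R$ are injective. If $\phi_s(u)=L(w)$, then $w=w's$ and $u=L(w')$ for some $w'$. If $\phi_s(u)=R(w)$, then $w=sw'$ and $u=R(w')$ for some $w'$.*

Let $D=B\times B\times B\times B$. Let $E$ be the free product in $\mathcal B_n$ of $D$ and the free Burnside group on $A\cup\{k_1,\dots,k_N\}$. Then $E$ is finitely presented in $\mathcal B_n$. For $d=(u,v,x,y)\in D$, define elements of $E$ by
$$Z(u,v,x,y)=k_1d\cdots k_Nd,\qquad W(x,y)=Z(x,R(p'),x,y).$$
Here $u$ and $v$ will hold the two halves of a word over $\Sigma$. The variable $x$ keeps a copy of the input, and $y$ is used to turn the input into a product of letters of $A$.

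Let $\mathcal I$ consist of the following equalities, for all $s\in\Sigma$, all defining pairs $(\ell,\ell')$ and all $a\in A$. The variables $u,v,x,y$ range over $B$.

(I1) $Z(\phi_su,v,x,y)=Z(u,\phi_sv,x,y)$;

(I2) $Z(u,\phi_\ell v,x,y)=Z(u,\phi_{\ell'}v,x,y)$;

(I3) $Z(L(z),1,x,1)=1$;

(I4) $W(\phi_ax,y)=W(x,e_ay)$;

(I5) $W(L(p),e_ay)=a\,W(L(p),y)$.

In each occurrence of $Z$, the argument has the form $d_0\alpha(d)$, where $d_0\in D$ is fixed and $\alpha$ is an endomorphism of $D$. Moreover,
$$Z(d_0\alpha(d))=(k_1d_0)\alpha(d)\cdots(k_Nd_0)\alpha(d).$$
The group $D$ has eight generators, so it is a quotient of $F$. Thus $\mathcal I$ is a finite set of identities of the form (3). On the right side of (I3), all coefficients and homomorphisms are trivial.

**Lemma 5.2.** *A homomorphism defined on $E$ that satisfies $\mathcal I$ kills every word of $\mathcal L$.*

*Proof.* We compute in the image. By (I1) and (I2), for fixed $x$, the element $Z(L(w_1),R(w_2),x,1)$ depends only on the $\sim$-class of $w_1w_2$. Let $w=a_1\dots a_l\in\mathcal L$. Then (5) and (I3) give
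$$W(L(pw),1)=Z(L(z),1,L(pw),1)=1.$$
On the other hand, (I4) and (I5) give
$$W(L(pw),1)=W(L(p),e_{a_1}\cdots e_{a_l})=w\,W(L(p),1).$$
So all words of $\mathcal L$ have the same image. Among them is $a^n$ for $a\in A$, whose image is trivial. $\square$

**Lemma 5.3.** *Let $\bar G$ be a quotient of $G$, and write $\bar w$ for the image in $\bar G$ of a word $w$ over $A$. There are a group $M\in\mathcal B_n$ containing $\bar G$ and a homomorphism $\eta\colon E\to M$ that satisfies $\mathcal I$ and sends each $a\in A$ to $\bar a$.*

*Proof.* The subgroup $\langle e_a:a\in A\rangle\le B$ is free in $\mathcal B_n$, so it maps to $\bar G$ by $e_a\mapsto\bar a$. Using representatives of its right cosets, extend this map to a function $\varepsilon\colon B\to\bar G$ with
$$\varepsilon(1)=1,\qquad\varepsilon(e_ay)=\bar a\,\varepsilon(y).$$

Call a pair $(u,v)$ *accepted* if $u=L(w_1)$ and $v=R(w_2)$ with $w_1w_2\sim z$. Let $U=\{L(pw):w\in A^*\}$. Define $f\colon D\to\bar G$ by
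$$f(u,v,x,y)=\begin{cases}
\varepsilon(y)&\text{if }x\in U\text{ and }(u,v)\text{ is accepted},\\
\bar w\,\varepsilon(y)&\text{if }x=L(pw)\in U\text{ and }(u,v)\text{ is not accepted},\\
1&\text{if }x\notin U.
\end{cases}$$
We check (I1)–(I5) with $f$ in place of $Z$ and $\bar a$ in place of the coefficient $a$.

By $(*)$, the pair $(\phi_su,v)$ is accepted exactly when $(u,\phi_sv)$ is. The same holds for $(u,\phi_\ell v)$ and $(u,\phi_{\ell'}v)$. This gives (I1) and (I2). The pair $(L(z),1)$ is accepted, which gives (I3).

If $w\in A^*$ and $(L(pw),R(p'))$ is accepted, then $w$ is empty or lies in $\mathcal L$, so $\bar w=1$. Hence
$$f(x,R(p'),x,y)=\begin{cases}\bar w\,\varepsilon(y)&\text{if }x=L(pw)\in U,\\ 1&\text{if }x\notin U.\end{cases}$$
For empty $w$ this gives (I5). Since $p$ ends with a letter outside $A$, property $(*)$ shows that $\phi_ax\in U$ exactly when $x\in U$. So both sides of (I4) equal $1$ if $x\notin U$, and both equal $\bar w\bar a\,\varepsilon(y)$ if $x=L(pw)\in U$.

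Now apply Lemma 5.1 to $f$, with $M_0=D\times\bar G$. Define $\eta\colon E\to M$ to be the identity on $D$, with $\eta(a)=\bar a$ and $\eta(k_i)=k_i$. Then $\eta(Z(d))=f(d)$ for all $d\in D$, so $\eta$ satisfies $\mathcal I$. $\square$

### 5.3. End of the proof

**Proof of Theorem 1.1.** A group finitely presented in $\mathcal B_n$ is recursively presented, because the $n$-th powers of words can be enumerated. A finitely generated subgroup of a recursively presented group is recursively presented. Thus (2) implies (1).

Assume (1). Take $E$ and $\mathcal I$ from Subsection 5.2, and take $\iota\colon E\to H$ from Lemma 4.2. The group $H$ is finitely presented in $\mathcal B_n$. By Lemmas 4.2(a) and 5.2, the map $a\mapsto\iota(a)$ defines a homomorphism $G\to H$.

Let $\bar G$ be any quotient of $G$. Lemmas 5.3 and 4.2(b) provide a group $M'\ge\bar G$ and a homomorphism $\eta'\colon H\to M'$ such that the composite $G\to H\to M'$ is the quotient map onto $\bar G$. Taking $\bar G=G$ shows that $G\to H$ is injective. $\square$

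**Proof of Proposition 1.2.** Given a normal subgroup $K$ of $G$, take $\bar G=G/K$ in the preceding paragraph. Then $G\cap\ker\eta'=K$. $\square$
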